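\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}

\title[Triangulations in fixed codimension]{Triangulations of cyclic polytopes in fixed codimension have the entropy of stepped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The triangulations of the cyclic polytope $C(m,n)$ have been counted when the codimension $m-n$ is at most four, and the elements of the higher Bruhat order $\sB(m,n)$ when it is at most three. In this paper we find the logarithmic asymptotics of both numbers in every larger fixed codimension. Both are governed by the entropy of stepped surfaces, which is known exactly in the first open cases. Thus $C(m,m-5)$ has $\exp((\kappa/8+o(1))m^2)$ triangulations and $\sB(m,m-4)$ has $\exp((\kappa/2+o(1))m^2)$ elements, where $\kappa=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})$ is the entropy of lozenge tilings. In particular, a question of Azaola and Santos, recorded by Joswig and Kastner, has a negative answer.
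\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Permutations and triangulations of convex polygons are among the first objects that one learns to count. Each family carries a classical partial order, and each is the start of an infinite sequence. The higher Bruhat orders $\sB(m,n)$ of Manin and Schechtman \cite{MS89} begin with permutations and continue with arrangements of pseudolines. Their elements describe the generic extensions of alternating oriented matroids \cite{Zie93}. The higher Stasheff--Tamari orders \cite{KV91,ER96} are defined on the set $\sS(m,n)$ of triangulations of the $n$-dimensional cyclic polytope with $m$ vertices. In even dimensions, these triangulations classify tilting modules in the cluster-tilting subcategories of the higher Auslander algebras of type~$A$ \cite{OT12}.

The later members of these sequences are much harder to count. Kapranov and Voevodsky asked for $\#\sS(m,n)$ in 1991 \cite[\S5.2]{KV91}. The problem is surveyed in \cite{RR12}, and Joswig and Kastner describe it as wide open \cite{JK18}. Outside the lowest dimensions, formulas are known only when the \emph{codimension} $m-n$ is small. The last known cases are
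\[
\#\sB(m,m-3)=2^m+m2^{m-2}-2m,\qquad \#\sS(m,m-4)=(m+4)2^{(m-4)/2}-m.
\]
The first formula is due to Ziegler \cite{Zie93}. The second, which is for even $m$ and has a counterpart for odd $m$, is due to Azaola and Santos \cite{AS02}.

In the next codimension the available data are misleading. For $7\leqslant m\leqslant19$, the ratio of $\#\sS(m,m-5)$ to the Catalan number $\#\sS(m,2)$ lies between $0.6$ and $2$. Joswig and Kastner, following Azaola and Santos, ask whether it stays between two positive constants for all $m$ \cite{JK18}. For the higher Bruhat orders, Chau \cite{Cha24} obtains upper and lower bounds by deletion and contraction, and embeds totally symmetric plane partitions in $\sB(m,m-4)$. These bounds do not determine the growth constant.

In this paper we determine the growth of both families in every fixed codimension. The answer involves the entropy $\kappa_r>0$ of stepped surfaces in $\Z^r$, which is defined in Section~\ref{sect:surfaces}.

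\begin{theorem}[Theorem~\ref{thm:bruhat} and Theorem~\ref{thm:triang}]\label{thm:intro}
Fix $r\geqslant3$. As $m\to\infty$,
\[
\log\#\sB(m,m-r-1)\sim\kappa_r\frac{m^{r-1}}{(r-1)!},\qquad
\log\#\sS(m,m-r-2)\sim\kappa_r\frac{(m/2)^{r-1}}{(r-1)!}.
\]
\end{theorem}

Since $\kappa_2=\log2$, the formulas above show that this also holds for $r=2$. Stepped surfaces in $\Z^3$ are lozenge tilings, and Proposition~\ref{prop:kappa3} evaluates $\kappa_3$ in terms of $L(2,\chi_{-3})=1-2^{-2}+4^{-2}-5^{-2}+\cdots$.

\begin{corollary}
As $m\to\infty$,
\begin{align*}
m^{-2}\log\#\sB(m,m-4)&\longrightarrow\frac{3\sqrt3}{8\pi}L(2,\chi_{-3})=0.16153\ldots,\\
m^{-2}\log\#\sS(m,m-5)&\longrightarrow\frac{3\sqrt3}{32\pi}L(2,\chi_{-3})=0.04038\ldots.
\end{align*}
In particular, $\#\sS(m,m-5)/\#\sS(m,2)$ tends to infinity.
\end{corollary}

The last assertion could also be extracted from Kalai's squeezed balls \cite{Kal88}, which in this codimension correspond to totally symmetric plane partitions. However, by Stembridge's formula \cite{Ste95}, those partitions give only $0.1308\ldots$ and $0.0327\ldots$ in place of the two constants above. The substance of the theorem is a larger lower bound together with an upper bound which matches it. We do not obtain exact formulas, and we know no closed form for $\kappa_r$ when $r\geqslant4$.

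A step in our treatment of triangulations resembles an argument used by Williams \cite{Wil21} to compare the two higher Stasheff--Tamari orders. One contracts at arbitrary vertices, and then settles the question at hand in a cyclic polytope with $n+3$ vertices, whose triangulations can be listed. In \cite{Wil21} this serves to locate flips. Here it attaches to each triangulation a sign function on $r$-subsets which changes sign at most once along every line. The set where the sign changes is a hypersurface of controlled area, and we show that almost all of it is locally a stepped surface. We use only the contractions and the list, and no statement about the partial orders. The sign function is a form of the lifting of triangulations found by Rambau and Santos \cite{RS00}; see also \cite{Wil23a}. Counting surfaces in small patches is a method familiar from \cite{CKP01}.

The remaining sections are arranged as follows. Section~\ref{sect:background} contains the background. In Section~\ref{sect:main} we prove Theorem~\ref{thm:intro}, first for the higher Bruhat orders and then for triangulations. In Section~\ref{sect:counting} we prove two lemmas on stepped surfaces which are needed for this, and compute $\kappa_3$.

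\section{Background}\label{sect:background}

We write $[m]=\{1,\dots,m\}$, and identify a finite set of integers with the increasing tuple of its elements. We order $\Z^r$ componentwise, denote its standard basis by $e_1,\dots,e_r$, and put $\one=e_1+\dots+e_r$. Signs are ordered by $-<+$. Logarithms are natural, and implied constants depend only on $r$.

\subsection{Cyclic polytopes and their triangulations}

For a finite set $V\subset\Z$, the \emph{cyclic polytope} $C(V,n)$ is the convex hull of the points $(v,v^2,\dots,v^n)$ for $v\in V$, and $C(m,n):=C([m],n)$. Triangulations use only these points as vertices.

Let $n=2d$. An \emph{internal $d$-simplex} is a $(d+1)$-subset of $V$ with no two elements adjacent in the cyclic order on $V$. We write $\Int(\T)$ for the set of internal $d$-simplices which are faces of a triangulation $\T$. Two $(d+1)$-subsets $A,B$ are \emph{intertwining} if $a_0<b_0<a_1<\dots<a_d<b_d$, or if this holds with $A$ and $B$ exchanged.

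\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{OT12}}]\label{thm:ot}
A collection of internal $d$-simplices of $C(m,2d)$ with no intertwining pair has at most $\binom{m-d-2}{d}$ elements. The map $\T\mapsto\Int(\T)$ is a bijection from $\sS(m,2d)$ to the collections which attain this bound.
\end{theorem}

In particular, an internal $d$-simplex outside $\Int(\T)$ is intertwining with some member of $\Int(\T)$. We need two small cases; for the second, see \cite[Lemma~3.1]{Wil21}.
\begin{itemize}
\item If $\#H=2d+2$, let $H^-$ and $H^+$ consist of the elements of $H$ in odd and in even positions respectively, counting from~$1$. The two triangulations of $C(H,2d)$ have $\Int(\T)=\{H^-\}$ and $\Int(\T)=\{H^+\}$.
\item If $\#J=2d+3$, then each triangulation $\T$ of $C(J,2d)$ is the \emph{fan} at some $j\in J$. This means that $\Int(\T)$ consists of the internal $d$-simplices containing $j$.
\end{itemize}

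\subsection{The higher Bruhat orders}

By \cite[Theorem~4.1]{Zie93}, the elements of $\sB(m,n)$ correspond to the families of $(n+1)$-subsets of $[m]$ which, for each $(n+2)$-subset $J$, contain an initial or a final segment of the lexicographically ordered $(n+1)$-subsets of $J$. We pass to complements, using the terminology of \cite{BEH25}.

\begin{definition}
The \emph{line} through $Y\in\binom{[m]}{r-1}$ is the sequence of sets $Y\cup\{z\}$, for $z\in[m]\setminus Y$ in increasing order. A \emph{co-signotope} is a function $\sigma\colon\binom{[m]}{r}\to\{-,+\}$ which changes sign at most once along each line.
\end{definition}

Thus $\#\sB(m,m-r-1)$ is the number of co-signotopes on $\binom{[m]}{r}$.

\subsection{Operations on triangulations}

Merging two adjacent vertices of a cyclic polytope turns a triangulation into a triangulation \cite[Theorem~3.3]{RS00}. In dimension $2d$, the effect of this \emph{contraction} on internal $d$-simplices is given in \cite[Lemma~2.23]{OT12} at one end. It follows at all other vertices by cyclic symmetry; see also \cite[Section~4]{Wil21}. Iterating gives the following.

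\begin{proposition}\label{prop:contraction}
Let $\pi\colon V\to V'$ be an order-preserving surjection with $\#V'\geqslant2d+2$, and let $\T$ be a triangulation of $C(V,2d)$. There is a triangulation $\pi_*\T$ of $C(V',2d)$ such that $\Int(\pi_*\T)$ consists of those sets $\pi(A)$, for $A\in\Int(\T)$, which are internal $d$-simplices of $C(V',2d)$. Moreover, $(\pi'\pi)_*=\pi'_*\pi_*$.
\end{proposition}

Every triangulation of $C(m,n)$ is the link of the last vertex in some triangulation of $C(m+1,n+1)$ \cite[Theorem~4.2]{Ram97}. Hence
\begin{equation}\label{eq:monotone}
\#\sS(m,n)\leqslant\#\sS(m+1,n+1).
\end{equation}

\subsection{Stepped surfaces}\label{sect:surfaces}

A \emph{stepped surface} is a lower set $\CL$ of $\Z^r$ other than $\varnothing$ and $\Z^r$. The \emph{column} over $x\in\Z^{r-1}$ is $\{(x,0)+t\one:t\in\Z\}$. Every column has a last point in $\CL$, which we call a \emph{top} of $\CL$ and write as $(x,0)+h(x)\one$. The \emph{height functions} $h\colon\Z^{r-1}\to\Z$ obtained in this way are exactly those with
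\begin{equation}\label{eq:height}
h(x)-h(x+v)\in\{0,1\}\quad\text{for }v\in\{e_1,\dots,e_{r-1},e_1+\dots+e_{r-1}\}.
\end{equation}
The \emph{gradient} of $h$ is the function $x\mapsto(h(x)-h(x+e_i))_{i<r}$. For a finite set $F\subset\Z^{r-1}$, let $G(F)$ be the number of restrictions of gradients to $F$, and let $G_s=G([s]^{r-1})$. The function $G$ is translation-invariant, and $G(F\cup F')\leqslant G(F)G(F')$. Covering large cubes by small ones therefore shows that the \emph{entropy}
\[
\kappa_r:=\lim_{s\to\infty}s^{-(r-1)}\log G_s
\]
exists. The set $\{z:\sum z_i<0\}$ remains a stepped surface after adding any points with $\sum z_i=0$. This gives a free choice in one column out of every $r$, so $\kappa_r\geqslant(\log2)/r$.

Finally, for $p>r$ we put
\[
P_p=\{z\in\Z^r:z_1<\dots<z_r<z_1+p\},\qquad\tau_p(z)=(z_2,\dots,z_r,z_1+p).
\]
The set $P_p$ is a union of columns. The map $\tau_p$ is an order automorphism of $\Z^r$ which preserves $P_p$, and
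\begin{equation}\label{eq:shift}
\tau_p^{-1}(z)+\one\leqslant z\leqslant\tau_p(z)-\one\quad\text{for }z\in P_p.
\end{equation}
Reduction modulo $p$ identifies the $\tau_p$-orbits in $P_p$ with the $r$-subsets of $\Z/p\Z$. Each orbit has exactly one member with entries in $[p]$.

\section{Enumeration in fixed codimension}\label{sect:main}

Throughout this section $r\geqslant3$ is fixed and $m$ is large. We begin with an outline.

For the lower bounds, we wrap a stepped surface around the space of $r$-tuples of points on a circle. This produces a co-signotope or a triangulation, from which the relevant part of the surface can be recovered.

For the upper bounds, we cut $\binom{[m]}{r}$ into boxes. After a negligible amount of information has been recorded, a co-signotope is unknown only in boxes where it is monotone in every coordinate. In each such box it is a stepped surface, up to reflection. The total area of these surfaces is at most the number of lines, which gives the bound for the higher Bruhat orders. A triangulation determines a co-signotope by contraction, and can be recovered from the values of this co-signotope on one coset of $2\Z^r$ in each box. This is why $m/2$ takes the place of $m$.

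\subsection{Preliminary lemmas}

The proofs of the first two lemmas are deferred to Section~\ref{sect:counting}.

\begin{lemma}\label{lem:lower}
Let $\Phi$ be a map from stepped surfaces to a finite set $\mathcal X$. Suppose that $\Phi(\CL)\neq\Phi(\CL')$ whenever there is $z\in P_p$ such that $z$ is a top of $\CL$ and $z-\one$ is a top of $\CL'$. Then
\[
\log\#\mathcal X\geqslant\kappa_r\frac{p^{r-1}}{(r-1)!}-O(p^{r-2}).
\]
\end{lemma}

The \emph{area} of a lower set $\CL$ of $Q=[\ell]^r$ is the number of pairs $(z,z+e_i)$ with $z\in\CL$ and $z+e_i\in Q\setminus\CL$.

\begin{lemma}\label{lem:upper}
Let $q\in\{1,2\}$, $s\geqslant1$, $w=2rs$ and $\ell>2w$. Let $Q=[\ell]^r$ and $Q^\circ=\{w+1,\dots,\ell-w\}^r$, and let $\Gamma$ be a coset of $q\Z^r$. As $\CL$ ranges over the lower sets of $Q$ with area $a$ and a prescribed intersection with $Q\setminus Q^\circ$, the set $\CL\cap\Gamma$ takes at most
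\[
(1+\ell^rG_s)^{a/(qs)^{r-1}}
\]
values.
\end{lemma}

We now decompose co-signotopes. Put
\[
s=\lceil\log m\rceil,\qquad w=2rs,\qquad\ell=\lceil m^{1/r}\rceil.
\]
Divide $[m]$ into consecutive \emph{blocks} of length $\ell$, where the last may be shorter. An element is \emph{marginal} if it lies in the first or last block, or is among the first $w$ or last $w$ elements of its block. A \emph{$p$-box} is a product $J_1\times\dots\times J_p$ of blocks $J_1<\dots<J_p$, none of which is the first or last block. We regard its points as $p$-subsets of $[m]$.

\begin{definition}
Let $\sigma$ be a co-signotope. An $(r-1)$-box is \emph{mixed} if $Y\mapsto\sigma(Y\cup\{1\})$ is not constant on it. An $r$-box is \emph{regular} if none of the $r$ boxes obtained by omitting one of its factors is mixed. A set $Y\in\binom{[m]}{r-1}$ is \emph{exceptional} if it contains a marginal element, or has two elements in one block, or lies in a mixed box. The \emph{frame} of $\sigma$ is its restriction to the lines through the exceptional sets.
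\end{definition}

\begin{lemma}\label{lem:frame}
There are $\exp(o(m^{r-1}))$ frames, and the following hold.
\begin{enumerate}
\item The frame of $\sigma$ determines which boxes are regular. It determines $\sigma(Z)$ whenever $Z$ contains a marginal element or lies in no regular box.
\item For each regular box $Q$, the frame determines $\delta(Q)\in\{-,+\}^r$ such that, on $Q$, the function $\sigma$ is weakly increasing in the $i$-th coordinate if $\delta_i(Q)=+$ and weakly decreasing in it if $\delta_i(Q)=-$.
\end{enumerate}
\end{lemma}
\begin{proof}
A mixed box contains sets $Y'\cup\{z\}$ and $Y'\cup\{z+1\}$ which exhibit the unique sign change on the line through $Y'\cup\{1\}$. Different boxes give different $Y'$, so there are at most $m^{r-2}$ mixed boxes. The number of exceptional sets is therefore
\[
O\bigl(m^{r-1}w/\ell+\ell m^{r-2}+\ell^{r-1}m^{r-2}\bigr)=O\bigl(m^{r-1-1/r}\log m\bigr).
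\]
There are at most $2m$ sign patterns on a line. We first record the lines through exceptional sets of the first two kinds. Since $1$ is marginal, these determine the mixed boxes, and we then record the remaining lines. Hence there are $\exp(O(m^{r-1-1/r}\log^2m))$ frames.

A set $Z$ as in (1) contains a marginal element, or has two elements in one block, or lies in an $r$-box which is not regular. In each case it has an exceptional $(r-1)$-subset; in the second case this uses $r\geqslant3$. This proves (1).

For (2), let $-\delta_i(Q)$ be the constant value of $\sigma(Y\cup\{1\})$ on the box obtained from $Q$ by omitting the $i$-th factor. The line through each such $Y$ begins with the sign $-\delta_i(Q)$ and changes sign at most once, which gives the claim.
\end{proof}

Fix $q\in\{1,2\}$ and a coset $\Gamma_\delta$ of $q\Z^r$ for each $\delta\in\{-,+\}^r$. The \emph{trace} of $\sigma$ consists of its frame together with its restrictions to $Q\cap\Gamma_{\delta(Q)}$, for all regular boxes $Q$.

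\begin{proposition}\label{prop:trace}
The number of traces is at most
\[
\exp\Bigl((\kappa_r+o(1))\frac{(m/q)^{r-1}}{(r-1)!}\Bigr).
\]
\end{proposition}
\begin{proof}
Fix a frame, and let $Q$ be a regular box. Identify $Q$ with $[\ell]^r$, reversing the coordinates with $\delta_i(Q)=-$. Then $\Gamma_{\delta(Q)}$ becomes another coset of $q\Z^r$, and the set where $\sigma=-$ becomes a lower set. By Lemma~\ref{lem:frame}, the frame determines this lower set outside $Q^\circ$. It also determines its area $a(Q)$, which is the number of axis-parallel segments across $Q$ whose ends have opposite signs.

Every pair counted by some $a(Q)$ is a sign change on a line, and each line has at most one. Hence $\sum_Qa(Q)\leqslant\binom{m}{r-1}$. By Lemma~\ref{lem:upper}, the logarithm of the number of traces with the given frame is at most
\[
\binom{m}{r-1}\frac{1}{q^{r-1}}\cdot\frac{\log(1+\ell^rG_s)}{s^{r-1}}.
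\]
The last factor tends to $\kappa_r$, because $\log\ell=O(s)$ and $r\geqslant3$. The number of frames is negligible by Lemma~\ref{lem:frame}.
\end{proof}

\subsection{The higher Bruhat orders}

\begin{theorem}\label{thm:bruhat}
We have $\log\#\sB(m,m-r-1)\sim\kappa_r\,m^{r-1}/(r-1)!$.
\end{theorem}
\begin{proof}
When $q=1$, a co-signotope is determined by its trace. The upper bound therefore follows from Proposition~\ref{prop:trace}.

For the lower bound, write $\tau=\tau_m$. Given a stepped surface $\CL$ and $z\in P_m$, put
\[
j_\CL(z)=\max\{j\in\Z:\tau^j(z)\in\CL\},
\]
which exists by \eqref{eq:shift}. The function $j_\CL$ is order-reversing, and $j_\CL(\tau(z))=j_\CL(z)-1$. For $Z\in\binom{[m]}{r}\subset P_m$, let $\sigma_\CL(Z)$ be the sign of $(-1)^{j_\CL(Z)}$.

The sets on a line increase componentwise. If $Z$ is the first of them and $Z'$ the last, then $Z'\leqslant\tau(Z)$. Indeed, $z'_i\leqslant y_i\leqslant z_{i+1}$ for $i<r$, where $Y$ is the common $(r-1)$-subset, and $z'_r\leqslant m<z_1+m$. Thus $j_\CL$ weakly decreases along the line, by at most one in total. So $\sigma_\CL$ is a co-signotope.

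Every $\tau$-orbit meets $\binom{[m]}{r}$, so $\sigma_\CL$ determines the parity of $j_\CL$ on all of $P_m$. By \eqref{eq:shift}, we have $j_\CL(z)=0$ if $z$ is a top of $\CL$, and $j_\CL(z)=-1$ if $z-\one$ is a top of $\CL$. Hence Lemma~\ref{lem:lower} applies to $\CL\mapsto\sigma_\CL$ with $p=m$.
\end{proof}

\subsection{Triangulations}

By \eqref{eq:monotone}, it will be enough to treat even dimensions. We therefore let $m=2d+r+2$ and consider $C(m,2d)$.

For $\varnothing\neq H\subseteq[m]$, let $\pi_H\colon[m]\to H$ send $v$ to the greatest element of $H$ not exceeding $v$, or to $\min H$ if there is none. This map is order-preserving, fixes $H$ pointwise, and satisfies $\pi_H=\pi_H\pi_J$ whenever $H\subseteq J$.

\begin{definition}
Let $\T\in\sS(m,2d)$, $Z\in\binom{[m]}{r}$ and $H=[m]\setminus Z$, so that $\#H=2d+2$. We define $\sigma_\T(Z)$ to be the sign for which
\[
\Int((\pi_H)_*\T)=\{H^{\sigma_\T(Z)}\}.
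\]
\end{definition}

\begin{lemma}\label{lem:sign}
The function $\sigma_\T$ is a co-signotope. An internal $d$-simplex $A$ lies in $\Int(\T)$ if and only if $A=H^{\sigma_\T([m]\setminus H)}$ for every $H=A\cup B$ such that $A$ and $B$ are intertwining.
\end{lemma}
\begin{proof}
Let $Y\in\binom{[m]}{r-1}$ and $J=[m]\setminus Y$. Since $\#J=2d+3$, the contraction $(\pi_J)_*\T$ is the fan at some $j\in J$, in position $p$, say. Let $z\in J$ and $H=J\setminus\{z\}$. By Proposition~\ref{prop:contraction}, the internal $d$-simplex of $(\pi_H)_*\T$ is the image of a simplex containing $j$. So $\sigma_\T(Y\cup\{z\})$ records the parity of the position of $\pi_H(j)$ in $H$. If $p=1$, this position is $1$ for every $z$. Otherwise it is $p-1$ for $z\leqslant j$ and $p$ for $z>j$. In both cases the sign changes at most once.

Suppose that $A$ and $B$ are intertwining and $H=A\cup B$. Then $\pi_H$ fixes $A$ and $B$. By Proposition~\ref{prop:contraction}, if either of them lies in $\Int(\T)$, then it is the internal $d$-simplex of $(\pi_H)_*\T$. This proves the `only if' direction. If $A\notin\Int(\T)$, then Theorem~\ref{thm:ot} lets us choose $B\in\Int(\T)$, which proves the other direction.
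\end{proof}

We next give coordinates for internal $d$-simplices, identifying $[m]$ with $\Z/m\Z$. If $A$ is internal, then $A$ and $A+1$ are disjoint, and we call the $r$ elements outside their union the \emph{defects} of $A$. A \emph{defect vector} of $A$ is a point $y\in P_m$ which reduces to the set of defects. The defect vectors of $A$ form one $\tau_m$-orbit.

The elements between consecutive defects are grouped into pairs, so every difference $y_{j+1}-y_j$ is odd. Conversely, suppose that $y\in P_m$ has this property. Then $y_1+m-y_r$ is also odd, as $m\equiv r\pmod2$. The complement of $y$ thus splits uniquely into adjacent pairs, and $y$ is a defect vector of a unique $A$.

\begin{lemma}\label{lem:defects}
Let $y$ be a defect vector of $A$. If $A$ and $B$ are intertwining, then there is $\epsilon\in\{0,1\}^r$ such that $y-\epsilon$ reduces to $[m]\setminus(A\cup B)$ and $y+\one-2\epsilon$ is a defect vector of $B$. If no two defects of $A$ are cyclically adjacent, then every $\epsilon$ arises from some $B$.
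\end{lemma}
\begin{proof}
Lift all sets to periodic subsets of $\Z$. Between consecutive elements $a<a'$ of $A$, the defects are $a+2,\dots,a'-1$. Choosing $B$ amounts to choosing one element $b$ with $a<b<a'$ in each such gap. Give $\epsilon$ the value $1$ on the defects of the gap which are at most $b$, and $0$ on the others.

Lowering the former defects by one and keeping the latter produces $\{a+1,\dots,a'-1\}\setminus\{b\}$. Lowering the former and raising the latter produces $\{a+1,\dots,b-1\}\cup\{b+2,\dots,a'\}$, which is the set of defects of $B$ in $\{a+1,\dots,a'\}$. Both operations preserve the order, which proves the first claim. If each gap contains at most one defect, the values of $\epsilon$ can be chosen independently.
\end{proof}

For $\delta\in\{-,+\}^r$, let $\Gamma_\delta$ be the coset of $2\Z^r$ consisting of those $z$ for which $z_j\equiv j\pmod2$ exactly when $\delta_j=+$. We form traces using $q=2$ and these cosets.

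\begin{lemma}\label{lem:recover}
A triangulation $\T\in\sS(m,2d)$ is determined by the trace of $\sigma_\T$.
\end{lemma}
\begin{proof}
Let $A$ be an internal $d$-simplex, and let $y$ be its defect vector with entries in $[m]$. By Lemmas~\ref{lem:sign} and~\ref{lem:defects}, whether $A\in\Int(\T)$ depends only on the values of $\sigma_\T$ at those reductions of points of the cube $K=y-\{0,1\}^r$ which are $r$-subsets.

If some $y_j$ is the first element of its block, then both $y_j$ and $y_j-1$ are marginal modulo $m$, so the frame gives all these values. Otherwise, $y_j-1$ and $y_j$ lie in a common block $J_j$ for each $j$. Unless $Q=J_1\times\dots\times J_r$ is a regular box, the frame again gives all the values.

Suppose then that $K$ lies in a regular box $Q$, and let $\delta=\delta(Q)$. No two defects are cyclically adjacent, so every point of $K$ is the complement of some $H=A\cup B$. We have $y_1\geqslant3$, and $y_1-2\in A$ because $y_1$ is the least defect. As $H$ contains $[y_1-2]$, this element has position $y_1-2$ in $H$. There are now two cases.
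\begin{enumerate}
\item If $y_1$ is odd, then $A=H^-$ for every such $H$. So $A\in\Int(\T)$ if and only if $\sigma_\T=-$ throughout $K$. By monotonicity, it suffices to test the corner $z$ with $z_j=y_j$ for $\delta_j=+$ and $z_j=y_j-1$ for $\delta_j=-$. Since $y_j\equiv j\pmod2$, this corner lies in $\Gamma_\delta$.
\item If $y_1$ is even, then $A=H^+$ for every such $H$. So $A\in\Int(\T)$ if and only if $\sigma_\T=+$ throughout $K$. It suffices to test the corner with $z_j=y_j-1$ for $\delta_j=+$ and $z_j=y_j$ for $\delta_j=-$. Since $y_j\equiv j+1\pmod2$, this corner also lies in $\Gamma_\delta$.
\end{enumerate}
Thus the trace determines $\Int(\T)$, and hence $\T$.
\end{proof}

For the lower bound, we build triangulations from stepped surfaces. The construction is modelled on the slices of Iyama and Oppermann \cite{IO11}, which are related to triangulations in \cite{Wil23b}. Write $\tau=\tau_m$ and $\nu=\tau_{d+1}$, and put
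\[
R=\{u\in\Z^r:u_1\leqslant\dots\leqslant u_r\leqslant u_1+d+1\},\qquad y(u)=2u+(1,2,\dots,r).
\]
For $u\in R$, the point $y(u)$ lies in $P_m$ and is a defect vector of an internal $d$-simplex $A(u)$. The map $\nu$ preserves $R$, and
\begin{equation}\label{eq:nu}
y(\nu(u))=\tau(y(u))-\one.
\end{equation}

\begin{lemma}\label{lem:slice}
Let $\CL$ be a stepped surface, and let $F=\{u\in R:u\in\CL,\ \nu(u)\notin\CL\}$. There is a triangulation $\T_\CL$ of $C(m,2d)$ with $\Int(\T_\CL)=\{A(u):u\in F\}$. Moreover, for $u\in P_{d+1}$, we have $A(u)\in\Int(\T_\CL)$ if $u$ is a top of $\CL$, and $A(u)\notin\Int(\T_\CL)$ if $u-\one$ is a top of $\CL$.
\end{lemma}
\begin{proof}
We have $\nu(u)\geqslant u$ on $R$ and $\nu^r(u)=u+(d+1)\one$. So each $\nu$-orbit in $R$ meets $F$ exactly once. These orbits correspond to multisets of size $r$ in $\Z/(d+1)\Z$, which gives
\[
\#F=\binom{d+r}{r}=\binom{m-d-2}{d}.
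\]
Since $\CL$ is a lower set, \eqref{eq:nu} shows that
\begin{equation}\label{eq:exclude}
u\in F\text{ and }y(u')\geqslant\tau(y(u))-\one\quad\Longrightarrow\quad u'\notin\CL.
\end{equation}

Let $u,u'\in F$ be distinct, and suppose that $A(u)$ and $A(u')$ are equal or intertwining. By Lemma~\ref{lem:defects}, we have $y(u')=\tau^j(y(u))+\eta$ for some $j\in\Z$, where $\eta=0$ in the first case and $\eta\in\{-1,1\}^r$ in the second. In both cases $j\neq0$; in the second this is because $y(u)\equiv y(u')\pmod2$. Exchanging $u$ and $u'$ if necessary, we may assume that $j\geqslant1$, and this contradicts \eqref{eq:exclude}. Theorem~\ref{thm:ot} now provides $\T_\CL$.

Let $u\in P_{d+1}$. If $u$ is a top, then $u\in F$, since $\nu(u)\geqslant u+\one$. Suppose instead that $u-\one$ is a top, and that $A(u)=A(u')$ for some $u'\in F$. Then $y(u)=\tau^j(y(u'))$, and $j$ is even because $\tau$ changes the parity of the first entry of a defect vector. If $j\leqslant0$, then $u\leqslant u'$, so $u\in\CL$, which is false. If $j\geqslant2$, then \eqref{eq:shift} gives
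\[
y(u-\one)=\tau^j(y(u'))-2\cdot\one\geqslant\tau(y(u'))-\one.
\]
Hence $u-\one\notin\CL$ by \eqref{eq:exclude}, which is also false.
\end{proof}

\begin{theorem}\label{thm:triang}
We have $\log\#\sS(m,m-r-2)\sim\kappa_r\,(m/2)^{r-1}/(r-1)!$.
\end{theorem}
\begin{proof}
Suppose first that $m-r-2=2d$. The upper bound follows from Lemma~\ref{lem:recover} and Proposition~\ref{prop:trace} with $q=2$. By Lemma~\ref{lem:slice}, we may apply Lemma~\ref{lem:lower} to $\CL\mapsto\T_\CL$ with $p=d+1\sim m/2$, which gives the lower bound. If $n=m-r-2$ is odd, then \eqref{eq:monotone} places $\#\sS(m,n)$ between $\#\sS(m-1,n-1)$ and $\#\sS(m+1,n+1)$, and the result follows from the even case.
\end{proof}

\section{Counting stepped surfaces}\label{sect:counting}

It remains to prove Lemmas~\ref{lem:lower} and~\ref{lem:upper} and to evaluate $\kappa_3$.

\subsection{Lower bounds}

We use the product theorem of Chung, Graham, Frankl and Shearer \cite{CGFS86}. It states that if $\mathcal A$ is a family of subsets of a finite set $K$, and $K_1,\dots,K_N\subseteq K$ cover each element at least $k$ times, then
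\[
(\#\mathcal A)^k\leqslant\prod_i\#\{A\cap K_i:A\in\mathcal A\}.
\]

\begin{lemma}\label{lem:shearer}
For every finite non-empty $F\subset\Z^{r-1}$, we have $\log G(F)\geqslant\kappa_r\#F$.
\end{lemma}
\begin{proof}
Regard gradients on $[t]^{r-1}$ as subsets of $[t]^{r-1}\times[r-1]$. As $t\to\infty$, there are $(1+o(1))t^{r-1}$ translates of $F$ which meet $[t]^{r-1}$, and they cover each of its points $\#F$ times. So $\#F\cdot\log G_t\leqslant(1+o(1))t^{r-1}\log G(F)$. Divide by $t^{r-1}$ and take the limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
The set $P_p$ is the union of the columns over
\[
\Delta=\{x\in\Z^{r-1}:-p<x_1<\dots<x_{r-1}<0\},
\]
which is connected by steps $\pm e_i$. Fix $x_0\in\Delta$, and consider only height functions which vanish at $x_0$. These realise every gradient.

Suppose that two of them, $h$ and $h'$, have the same image under $\Phi$ and agree at $x\in\Delta$. By \eqref{eq:height}, they differ by at most one at each neighbour of $x$ in $\Delta$, and the hypothesis excludes a difference of exactly one. Hence $h=h'$ on $\Delta$. It follows that $\#\mathcal X\geqslant G(F)$, where $F$ is the set of $x\in\Delta$ with $x+e_i\in\Delta$ for all $i<r$. As $\#F=p^{r-1}/(r-1)!-O(p^{r-2})$, Lemma~\ref{lem:shearer} completes the proof.
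\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
If $a=0$, then $\CL$ is $\varnothing$ or $Q$, and the prescribed intersection decides which. So let $a>0$. The lower set of $\Z^r$ generated by $\CL$ is a stepped surface $\widehat\CL$ with $\widehat\CL\cap Q=\CL$.

Write $\Gamma=\gamma+q\Z^r$, and suppose that $\gamma$ lies in the column over $c$. The columns which meet $\Gamma$ are those over $c+q\Z^{r-1}$. Partition $\Z^{r-1}$ into the \emph{tiles}
\[
c+qsv+\{0,\dots,qs-1\}^{r-1},\qquad v\in\Z^{r-1}.
\]
Call a tile \emph{active} if the top of $\widehat\CL$ in one of its columns lies in $Q^\circ$.

We first bound the number of active tiles. By \eqref{eq:height}, the tops over $x$ and $x+e_i$ differ by $e_i$ or $e_i-\one$. So two tops over the same tile differ by at most $(r-1)(qs-1)\leqslant w-2$ in each coordinate. Every top $z$ over an active tile therefore has $z\pm\one\in Q$. The path
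\[
z,\quad z+e_1,\quad z+e_1+e_2,\quad\dots,\quad z+\one
\]
lies in $Q$ and leaves $\CL$ at exactly one step, which is one of the pairs counted by the area. This step determines $z$, since its direction gives its place in the path. Hence there are at most $a/(qs)^{r-1}$ active tiles.

The set $\CL'=\{u:\gamma+qu\in\widehat\CL\}$ is also a stepped surface. The columns over a tile which meet $\Gamma$ correspond to a cube of $s^{r-1}$ columns of $\CL'$. For each active tile, we record the gradient of $\CL'$ on this cube, together with the last point of $\widehat\CL\cap\Gamma$ in the column over the least corner of the tile. This point is $z$ or $z-\one$, where $z$ is the top of that column, so it lies in $Q$. There are thus at most $\ell^rG_s$ possible records. A record determines its tile, and determines $\widehat\CL\cap\Gamma$ in all columns over that tile. The number of possible sets of records is at most $(1+\ell^rG_s)^{a/(qs)^{r-1}}$.

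Finally, consider a column which meets $Q^\circ$ and lies over an inactive tile. Its intersection with $Q^\circ$ is a segment which does not contain the top. This segment lies in $\CL$ if the next point of the column does, and is disjoint from $\CL$ otherwise. That next point is in $Q\setminus Q^\circ$, where $\CL$ is prescribed. Hence the set of records determines $\CL\cap\Gamma$.
\end{proof}

\subsection{Lozenge tilings}

The value of $\kappa_3$ is classical. Since it is usually computed on a torus, we include the comparison with our definition.

\begin{proposition}\label{prop:kappa3}
We have $\kappa_3=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})=0.3230659\ldots$.
\end{proposition}
\begin{proof}
View $\Z^2$ as the equilateral triangular lattice with edge directions $e_1$, $e_2$ and $e_1+e_2$. Given a height function, mark the edges in the first two directions along which it drops, and the edges in the third direction along which it does not. By \eqref{eq:height}, this identifies gradients with \emph{markings}: sets of edges which contain exactly one edge of every unit triangle. These are the perfect matchings of the dual hexagonal lattice.

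Let $N_M$ be the number of markings invariant under $M\Z^2$. By \cite[Theorem~3.5]{KOS06} and Smyth's evaluation of the integral \cite{Smy81},
\[
\mu:=\lim_{M\to\infty}\frac{\log N_M}{M^2}=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|1+e^{i\theta}+e^{i\phi}|\,d\theta\,d\phi=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3}).
\]
Such a marking is determined by its gradient on $[M]^2$. So $N_M\leqslant G_M$ and $\mu\leqslant\kappa_3$.

Conversely, let $\nabla$ be a lattice triangle of side $M$. By Lemma~\ref{lem:shearer}, markings have at least $\exp(\kappa_3M^2/2-O(M))$ restrictions to $\nabla$. The boundary of $\nabla$ has $3M$ edges, so some family $\mathcal F$ of $\exp(\kappa_3M^2/2-O(M))$ of these restrictions agree on the boundary.

The group generated by reflections in the sides of $\nabla$ acts simply transitively on a tessellation by copies of $\nabla$, and contains the translations by $3M\Z^2$. Modulo these translations there are $18$ copies. Place the image of an arbitrary member of $\mathcal F$ in each. Neighbouring copies agree along their common side, because the reflection between them fixes that side pointwise. Hence $N_{3M}\geqslant(\#\mathcal F)^{18}=\exp(9\kappa_3M^2-O(M))$, which gives $\mu\geqslant\kappa_3$.
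\end{proof}

\begin{thebibliography}{CGFS86}

\bibitem[AS02]{AS02} M. Azaola and F. Santos, \emph{The number of triangulations of the cyclic polytope $C(n,n-4)$}, Discrete Comput. Geom. 27 (2002), 29--48.

\bibitem[BEH25]{BEH25} H. Bergold, L. Egeling and H. P. Hoang, \emph{Signotopes with few plus signs}, Proc. 41st International Symposium on Computational Geometry, 2025.

\bibitem[Cha24]{Cha24} H. Chau, \emph{On enumerating higher Bruhat orders through deletion and contraction}, arXiv:2412.10532.

\bibitem[CGFS86]{CGFS86} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A 43 (1986), 23--37.

\bibitem[CKP01]{CKP01} H. Cohn, R. Kenyon and J. Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. 14 (2001), 297--346.

\bibitem[ER96]{ER96} P. H. Edelman and V. Reiner, \emph{The higher Stasheff--Tamari posets}, Mathematika 43 (1996), 127--154.

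\bibitem[IO11]{IO11} O. Iyama and S. Oppermann, \emph{$n$-representation-finite algebras and $n$-APR tilting}, Trans. Amer. Math. Soc. 363 (2011), 6575--6614.

\bibitem[JK18]{JK18} M. Joswig and L. Kastner, \emph{New counts for the number of triangulations of cyclic polytopes}, Mathematical Software -- ICMS 2018, Springer, 2018; arXiv:1804.08029.

\bibitem[Kal88]{Kal88} G. Kalai, \emph{Many triangulated spheres}, Discrete Comput. Geom. 3 (1988), 1--14.

\bibitem[KV91]{KV91} M. M. Kapranov and V. A. Voevodsky, \emph{Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders (list of results)}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 32 (1991), 11--27.

\bibitem[KOS06]{KOS06} R. Kenyon, A. Okounkov and S. Sheffield, \emph{Dimers and amoebae}, Ann. of Math. 163 (2006), 1019--1056.

\bibitem[MS89]{MS89} Yu. I. Manin and V. V. Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. 17 (1989), 289--308.

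\bibitem[OT12]{OT12} S. Oppermann and H. Thomas, \emph{Higher-dimensional cluster combinatorics and representation theory}, J. Eur. Math. Soc. 14 (2012), 1679--1737.

\bibitem[Ram97]{Ram97} J. Rambau, \emph{Triangulations of cyclic polytopes and higher Bruhat orders}, Mathematika 44 (1997), 162--194.

\bibitem[RR12]{RR12} J. Rambau and V. Reiner, \emph{A survey of the higher Stasheff--Tamari orders}, Associahedra, Tamari Lattices and Related Structures, Birkh\"auser, 2012, 351--390.

\bibitem[RS00]{RS00} J. Rambau and F. Santos, \emph{The generalized Baues problem for cyclic polytopes I}, European J. Combin. 21 (2000), 65--83.

\bibitem[Smy81]{Smy81} C. J. Smyth, \emph{On measures of polynomials in several variables}, Bull. Austral. Math. Soc. 23 (1981), 49--63.

\bibitem[Ste95]{Ste95} J. R. Stembridge, \emph{The enumeration of totally symmetric plane partitions}, Adv. Math. 111 (1995), 227--243.

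\bibitem[Wil21]{Wil21} N. J. Williams, \emph{The two higher Stasheff--Tamari orders are equal}, arXiv:2106.01050.

\bibitem[Wil23a]{Wil23a} N. J. Williams, \emph{The first higher Stasheff--Tamari orders are quotients of the higher Bruhat orders}, Electron. J. Combin. 30 (2023), Paper 1.29.

\bibitem[Wil23b]{Wil23b} N. J. Williams, \emph{Quiver combinatorics and triangulations of cyclic polytopes}, Algebr. Comb. 6 (2023), 639--660.

\bibitem[Zie93]{Zie93} G. M. Ziegler, \emph{Higher Bruhat orders and cyclic hyperplane arrangements}, Topology 32 (1993), 259--279.

\end{thebibliography}

\end{document}
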